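# Mutual Information and Minimum Mean-square Error in Gaussian Channels: A Proof by Jensen's Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Shamai and Verdú showed that, for any finite-power input to a Gaussian channel, the derivative of the mutual information with respect to the signal-to-noise ratio (SNR) is half the minimum mean-square error (MMSE). This paper proves their formula by applying Jensen's inequality twice to compare the channel at two arbitrary SNRs. Exchanging the two SNRs gives the opposite bound, and the bounds meet because the MMSE is continuous. The proof needs no series expansion, truncation, integration by parts, or differentiation under an integral sign. It covers every finite-power input and every SNR, including zero, in scalar, vector and continuous-time channels.

**Index Terms.** Gaussian channel, Jensen's inequality, likelihood ratio, minimum mean-square error (MMSE), mutual information, smoothing.

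## I. Introduction

Two numbers summarize what a noisy observation reveals about a signal: the *mutual information* between them, and the *minimum mean-square error* (MMSE) of recovering one from the other. When the noise is additive and Gaussian, Guo, Shamai and Verdú [1] found that

$$\frac{d}{d\,\mathsf{snr}}\, I(\mathsf{snr})=\frac12\,\mathsf{mmse}(\mathsf{snr}) \tag{1}$$

for every input of finite power, with information measured in nats. This paper gives a short and complete proof of (1).

Several proofs are known. The principal one in [1] splits off a channel of vanishing SNR, expands its mutual information to first order for each posterior distribution, and averages the expansions. A second route is to differentiate the output entropy and integrate by parts [1], [2], or to invoke de Bruijn's identity [3], whose proof under finite variance was made rigorous by Barron [4]. A third uses stochastic analysis, through Duncan's theorem [1], [5] or the Malliavin calculus [6]. A textbook account is [7, Theorem 3.14], and inputs of infinite power are considered in [8].

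The shortest calculation we know is that of Han and Song [9]. They keep the input and the noise fixed while the gain varies, which removes the integration by parts. Their proof still passes a derivative through two nested integrals, and these steps are justified in an appendix.

We keep the viewpoint of [9] and replace each of the two interchanges by Jensen's inequality. Let $D(a)$ be the divergence of the output from the noise at gain $a=\sqrt{\mathsf{snr}}$, and let $q(a)$ be the power of the conditional mean estimate. We show that

$$D(b)-D(a)\ \ge\ a(b-a)\,q(a)\qquad\text{for all } a,b\ge0. \tag{2}$$

Since $b$ may lie on either side of $a$, this one inequality bounds the difference quotients of $D$ from both sides.

The ingredients have precedents. The restatement of (1) in terms of $D$ and $q$ is [1, Theorem 5]; see also [6]. The first use of Jensen's inequality is the tangent-plane form of Esposito's observation [10] that the conditional mean is the gradient of the log-likelihood ratio. The second is the standard proof that divergence is nonnegative. Polyanskiy and Wu [11, Proposition 1] combine that nonnegativity with a coupling and a gradient bound to show that entropy is Lipschitz in the Wasserstein distance. Our comparison follows their pattern, with a tangent plane in place of the gradient bound, which makes it exact to first order. Continuity of the MMSE is also known (see, e.g., [12]) and is reproved here. What we believe to be new is the direct proof of (2) and its use to obtain (1).

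Section II states and proves the scalar and vector results. Section III carries the proof over to continuous time, and Section IV concludes.

## II. Scalar and Vector Gaussian Channels

### A. The Scalar Channel

Let $Y=\sqrt{\mathsf{snr}}\,X+N$, where $N$ is standard Gaussian and independent of $X$. Write

$$I(\mathsf{snr})=I(X;Y),\qquad \mathsf{mmse}(\mathsf{snr})=\mathsf E\,(X-\mathsf E\{X|Y\})^2 .$$

For a standard Gaussian input these are $\frac12\log(1+\mathsf{snr})$ and $1/(1+\mathsf{snr})$, in agreement with (1). Throughout, a derivative at $\mathsf{snr}=0$ is taken from the right.

**Theorem 1** ([1, Theorem 1]). *If $\mathsf E X^2<\infty$, then (1) holds at every $\mathsf{snr}\ge0$.*

*Proof:* This is the one-dimensional case of Theorem 2. ∎

### B. The Vector Channel

Let $Y=\sqrt{\mathsf{snr}}\,HX+N$, where $H$ is a fixed $L\times K$ matrix and $N$ is a standard Gaussian vector in $\mathbb R^L$ independent of $X$. Write

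$$I(\mathsf{snr})=I(X;Y),\qquad \mathsf{mmse}(\mathsf{snr})=\mathsf E\,\|HX-\mathsf E\{HX|Y\}\|^2 .$$

Taking $H$ to be the identity gives the discrete-time channel over a finite horizon, with arbitrarily dependent input symbols.

**Theorem 2** ([1, Theorem 2]). *If $\mathsf E\|X\|^2<\infty$, then (1) holds at every $\mathsf{snr}\ge0$.*

*Proof:* See Section II-C. ∎

### C. Comparing Two SNRs

The output depends on the input only through $HX$, and subtracting a constant from the input changes neither side of (1). We may therefore assume that $H$ is the identity and $\mathsf EX=0$. Using the same $X$ and $N$ for all $a\ge0$, put

$$Y_a=aX+N,\qquad \widehat X_a=\mathsf E\{X|Y_a\}.$$

The density of $x+N$ with respect to the distribution of $N$ is

$$\Lambda(x,y)=\exp\left[\langle x,y\rangle-\tfrac12\|x\|^2\right].$$

Hence $Y_a$ has density $\ell_a(y)=\int\Lambda(ax,y)\,P_X(dx)$ with respect to that distribution. The posterior of $X$ given $Y_a=y$ is $\Lambda(ax,y)P_X(dx)/\ell_a(y)$. Define

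$$D(a)=\mathsf E\log\ell_a(Y_a),\qquad q(a)=\mathsf E\|\widehat X_a\|^2=\mathsf E\langle \widehat X_a,X\rangle .$$

Consider the decomposition

$$\log\frac{\Lambda(aX,Y_a)}{\ell_a(Y_a)}+\log\ell_a(Y_a)=a\langle X,N\rangle+\frac{a^2}{2}\|X\|^2 .$$

Both terms on the left are log-likelihood ratios, whose negative parts are integrable because $u\log u\ge-1/e$. Their sum is integrable, so each of them is. Taking expectations gives the first identity below, and orthogonality gives the second:

$$I(a^2)=\frac{a^2}{2}\,\mathsf E\|X\|^2-D(a),\qquad \mathsf{mmse}(a^2)=\mathsf E\|X\|^2-q(a). \tag{3}$$

It remains to show that the derivative of $D$ with respect to $a^2$ is $q/2$.

**Lemma 1.** *For all $a,b\ge0$, $\ D(b)-D(a)\ge a(b-a)\,q(a)$.*

*Proof:* Note that

$$\Lambda(x,y+v)=\Lambda(x,y)\,e^{\langle x,v\rangle}. \tag{4}$$

For $P_{Y_a}$-almost every $y$, the posterior is well defined and has a mean. For such $y$ and every vector $v$, (4) and Jensen's inequality give

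$$\frac{\ell_a(y+v)}{\ell_a(y)}=\mathsf E\left\{e^{a\langle X,v\rangle}\,\middle|\,Y_a=y\right\}\ \ge\ e^{a\langle \mathsf E\{X|Y_a=y\},\,v\rangle}.$$

Since this holds for all $v$ at once, we may substitute $y=Y_a$ and $v=(b-a)X$. Then $y+v=Y_b$, and

$$\ell_a(Y_b)\ \ge\ \ell_a(Y_a)\,e^{a(b-a)\langle\widehat X_a,X\rangle}\quad\text{a.s.}$$

Divide by $\ell_b(Y_b)$, take expectations, and use Jensen's inequality again:

$$1=\mathsf E\,\ell_a(N)\ \ge\ \mathsf E\,\frac{\ell_a(Y_b)}{\ell_b(Y_b)}\ \ge\ \exp\big[D(a)+a(b-a)\,q(a)-D(b)\big].$$

Taking logarithms proves the lemma. ∎

**Lemma 2.** *The function $q$ is continuous on $[0,\infty)$.*

*Proof:* Cancelling a factor that does not depend on $x$ from the posterior, we have

$$\widehat X_a=\frac{\int x\,w_a(x)\,P_X(dx)}{\int w_a(x)\,P_X(dx)},\qquad w_a(x)=\Lambda\big(a(x-X),N\big). \tag{5}$$

Since $w_a(x)\le e^{\|N\|^2/2}$, dominated convergence shows that $\widehat X_a$ is continuous in $a$ for each value of $(X,N)$. By Fatou's lemma, $\mathsf E\|\widehat X_a\|^2$ and $\mathsf E\|X-\widehat X_a\|^2$ are both lower semicontinuous in $a$. Their sum is the constant $\mathsf E\|X\|^2$, so both are continuous. ∎

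*Proof of Theorem 2:* Let $0\le a<b$. Apply Lemma 1 to $(a,b)$ and to $(b,a)$, and divide by $b^2-a^2$:

$$\frac{a}{a+b}\,q(a)\ \le\ \frac{D(b)-D(a)}{b^2-a^2}\ \le\ \frac{b}{a+b}\,q(b). \tag{6}$$

Fix one of $a,b$ at $\sqrt{\mathsf{snr}}$ and let the other approach it. If $\mathsf{snr}>0$, both bounds tend to $\frac12q(\sqrt{\mathsf{snr}})$ by Lemma 2. If $\mathsf{snr}=0$, the bounds are $0$ and $q(b)$, and $q(b)\to q(0)=\|\mathsf EX\|^2=0$. In either case the derivative of $D(\sqrt{\mathsf{snr}})$ is $\frac12q(\sqrt{\mathsf{snr}})$, which by (3) is (1). ∎

### D. Discussion

Lemma 1 says that $D$ is convex in the gain $a$, with a supporting line of slope $a\,q(a)$. This is weaker than convexity in the SNR $a^2$, which is equivalent to the concavity of $I(\mathsf{snr})$ deduced from (1) in [1]. The weaker property is the convenient one for two reasons. The output is affine in the gain, so the convexity of $\log\ell_a$ can be used directly. Also, a supporting line determines the derivative as soon as its slope varies continuously. No remainder term arises, so no assumption beyond finite power is needed to control one.

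## III. Continuous-time Gaussian Channels

### A. Mutual Information and MMSEs

Consider the channel

$$dY_t=\sqrt{\mathsf{snr}}\,X_t\,dt+dW_t,\qquad t\in[0,T],$$

where $Y_0=0$ and $\{X_t\}$ is a measurable process independent of the standard Wiener process $\{W_t\}$. The information rate and the average noncausal MMSE are

$$I(\mathsf{snr})=\frac1T I(X_0^T;Y_0^T),\qquad \mathsf{mmse}(\mathsf{snr})=\frac1T\int_0^T\mathsf E\big(X_t-\mathsf E\{X_t|Y_0^T\}\big)^2dt .$$

The causal MMSE, $\mathsf{cmmse}(\mathsf{snr})$, is defined in the same way with $Y_0^t$ in place of $Y_0^T$.

**Theorem 3** ([1, Theorem 6]). *If $\int_0^T\mathsf EX_t^2\,dt<\infty$, then (1) holds at every $\mathsf{snr}\ge0$.*

*Proof:* See Section III-B. ∎

Under the same hypothesis, Duncan's theorem [5] states that $I(\mathsf{snr})=\frac{\mathsf{snr}}2\,\mathsf{cmmse}(\mathsf{snr})$. As observed in [1], comparing it with the integral of (1) gives, for $\mathsf{snr}>0$,

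$$\mathsf{cmmse}(\mathsf{snr})=\frac1{\mathsf{snr}}\int_0^{\mathsf{snr}}\mathsf{mmse}(\gamma)\,d\gamma .$$

Duncan's theorem is used only for this consequence.

### B. The Channel with Infinitely Many Coordinates

*Proof of Theorem 3:* Let $\{\phi_k\}$ be the Haar orthonormal basis of $L^2[0,T]$. Denote by $X$, $N$ and $Y_a$ the sequences with entries $\int\phi_k(t)X_t\,dt$, $\int\phi_k(t)\,dW_t$ and $\int\phi_k(t)\,dY_t$, where $a=\sqrt{\mathsf{snr}}$. The last two integrals are finite linear combinations of increments. Then

$$Y_a=aX+N,$$

where $X\in\ell^2$, $\mathsf E\|X\|^2<\infty$, and $N$ is an i.i.d. standard Gaussian sequence independent of $X$.

The sequence $Y_a$ determines the output at dyadic times, and hence the whole continuous output path. The output depends on the input process only through $X$. Together with Parseval's identity, these facts give

$$T\,I(a^2)=I(X;Y_a),\qquad T\,\mathsf{mmse}(a^2)=\mathsf E\|X-\widehat X_a\|^2 .$$

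It therefore suffices to repeat Section II-C for sequences. Two points need attention.

*1) The likelihood ratio.* For $x\in\ell^2$ and any real sequence $y$, let $\langle x,y\rangle=\sum_kx_ky_k$. Define $\Lambda(x,y)$ as before if the series converges, and as $0$ otherwise. Adding $v\in\ell^2$ to $y$ does not affect convergence, so (4) holds for all $x,v\in\ell^2$ and all $y$.

For fixed $x$, the series $\langle x,N\rangle$ converges almost surely and is $\mathcal N(0,\|x\|^2)$. In particular, $\langle X,N\rangle$ is square integrable with mean zero. By independence,

$$\mathsf E\{\Lambda(x,N)\,|\,N_1,\dots,N_n\}=\exp\sum_{k\le n}\left(x_kN_k-\tfrac12x_k^2\right),$$

which is the likelihood ratio for the first $n$ coordinates. Cylinder sets determine a measure, so $\Lambda(x,\cdot)$ is the density of $x+N$ with respect to the distribution of $N$. (This is the Cameron–Martin formula [13].) The proofs of (3) and Lemma 1 now apply word for word.

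*2) Continuity.* Formula (5) still holds almost surely, but the bound $e^{\|N\|^2/2}$ is infinite. Instead, regard $(1+\|x\|)\,w_a(x)$ as a nonnegative function of $(x,X,N)$ under $P_X\times P_X\times P_N$. Almost everywhere, it is continuous in $a$. Its integral is $1+\mathsf E\|X\|$ for every $a$, since $\mathsf E\Lambda(u,N)=1$ for each $u\in\ell^2$. By Scheffé's lemma, it is continuous in $a$ in the $L^1$ norm.

The numerator and the almost surely positive denominator of (5) are therefore continuous in probability, and so is $\widehat X_a$. Fatou's lemma holds under convergence in probability, so the rest of the proof of Lemma 2 is unchanged.

With both lemmas in hand, (6) gives (1) as before. ∎

## IV. Conclusion

The formula of Guo, Shamai and Verdú follows from one inequality between two SNRs, read in both directions, together with continuity of the MMSE. The inequality comes from applying Jensen's inequality once to the posterior and once to the joint distribution. It rests on the fact that shifting the observation tilts the posterior exponentially, which holds in any dimension. One argument therefore serves for random variables, vectors and waveforms.
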